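\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\del}{\partial}

\begin{document}

\title{Trisections, cohomology rings and the Johnson kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify trisections of closed, oriented, smooth 4-manifolds up to regluing by the Torelli group and up to regluing by the Johnson kernel. Nothing is assumed about the fundamental group, the torsion in homology or the handle decompositions. Two 4-manifolds have trisections that differ by an element of the Johnson kernel exactly when their cohomology rings, taken with all cyclic coefficients and with Pontryagin squares, are isomorphic. Any two trisections of the same type are then related in this way after one balanced stabilization, and no stabilization is needed if the homology is torsion-free. Lambert-Cole had found such regluings for 4-manifolds without 1- and 3-handles. The Johnson kernel cannot be replaced by the next term of the Johnson filtration.
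\end{abstract}

\maketitle

\section{Introduction}

Cutting a 3-manifold along a Heegaard surface and regluing it produces a new 3-manifold. If the regluing map is confined to a normal subgroup of the mapping class group, some of the topology survives, and one can ask exactly how much. Two subgroups are classical. The Torelli group $\cI_g$ is the kernel of the action on the homology of the surface. The Johnson kernel $\cK_g\subset\cI_g$ is generated by the Dehn twists along separating curves.

Trisections \cite{GK} allow the same question to be posed in dimension 4. A trisection $\cT$ of type $(g;k_1,k_2,k_3)$ divides a closed, connected, oriented, smooth 4-manifold $X$ into three pieces $Z_\lambda\cong\natural_{k_\lambda}S^1\times B^3$. The pieces meet pairwise in handlebodies $H_\alpha,H_\beta,H_\gamma$, whose common boundary is a surface $\Sigma$ of genus $g$. We label them so that
\[
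\del Z_1=H_\alpha\cup H_\beta,\qquad \del Z_2=H_\beta\cup H_\gamma,\qquad \del Z_3=H_\gamma\cup H_\alpha .
\]
The three handlebodies determine $\cT$ \cite{LP}. We say that $\cT'$ is obtained from $\cT$ by \emph{regluing by} $\phi$ if it is diffeomorphic, preserving orientations and labels, to the trisection determined by $(H_\alpha,H_\beta,\phi H_\gamma)$.

In dimension 3 both equivalence relations are understood. By Matveev's theorem \cite{Matveev}, the Torelli group preserves the first homology and the linking form, and nothing else. Morita \cite{Morita} proved that the Johnson kernel relates all homology spheres to one another. For general 3-manifolds, Cochran, Gerges and Orr \cite{CGO} showed that the further invariants of the corresponding surgery relation are the triple cup products with cyclic coefficients. In dimension 4, Feller, Klug, Schirmer and Zemke \cite{FKSZ} computed the homology and the intersection form from three Lagrangian subgroups of $H_1(\Sigma)$, so the Torelli group preserves both. Lambert-Cole \cite{LC} then proved that $(g;k,0,0)$-trisections with isomorphic intersection forms differ by an element of $\cK_g$. Such trisections exist only on manifolds that can be built without 1- and 3-handles.

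Here we give the classification for all closed, oriented 4-manifolds. The invariants are those of Whitehead's cohomology ring \cite{Whitehead}. For each $n\ge0$, with $\ZZ/0=\ZZ$, take classes $\zeta,\zeta'\in H_2(X;\ZZ/n)$ and $x,y\in H^1(X;\ZZ/n)$. They have
\begin{enumerate}
\item[(i)] an intersection number $\zeta\cdot\zeta'\in\ZZ/n$;
\item[(ii)] if $n>0$ is even, a number $\cP(\zeta)\in\ZZ/2n$, obtained by evaluating the Pontryagin square of the Poincar\'e dual of $\zeta$ on $[X]$;
\item[(iii)] a triple product $\langle x\cup y,\zeta\rangle\in\ZZ/n$.
\end{enumerate}
By Poincar\'e duality, (i) and (iii) determine all other cup products.

\begin{definition}
Let $f\colon C_*(X)\to C_*(Y)$ be a map of integral chain complexes that induces isomorphisms on $H_1$ and $H_2$. It is an \emph{isometry} if it preserves (i) and (ii) for all $n$. It is an \emph{isomorphism of cohomology rings} if it also preserves (iii) for all $n$.
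\end{definition}

The chain map only serves to make the isomorphisms for different $n$ compatible. When $H_1(X)$ is torsion-free, the second notion is simply an orientation-preserving ring isomorphism $H^*(Y;\ZZ)\cong H^*(X;\ZZ)$.

\begin{theorem}\label{thm:main}
Closed, connected, oriented, smooth 4-manifolds $X$ and $Y$ have trisections that differ by regluing by an element of the Johnson kernel if and only if their cohomology rings are isomorphic.

In that case, any trisections of $X$ and $Y$ of the same type $(g;k_1,k_2,k_3)$ differ by such a regluing, provided that $H_1(X)$ is torsion-free or that every $k_\lambda$ exceeds the minimal number of generators of $H_1(X)$.

Both statements also hold with the Torelli group in place of the Johnson kernel and an isometry in place of an isomorphism of cohomology rings.
\end{theorem}

Each $H_1(Z_\lambda)$ surjects onto $H_1(X)$, so one balanced stabilization always achieves the condition on the $k_\lambda$. The theorem applies, for instance, whenever $X$ and $Y$ are homotopy equivalent or homology cobordant as oriented manifolds. For arbitrary trisections the answer is as follows.

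\begin{theorem}\label{thm:exact}
Let $\cT$ and $\cT'$ be trisections of $X$ and $Y$, with sectors $Z_\lambda$ and $Z'_\lambda$. Then $\cT'$ is obtained from $\cT$ by regluing by an element of $\cK_g$ (respectively $\cI_g$) if and only if there is an isomorphism of cohomology rings (respectively an isometry) from $X$ to $Y$ whose induced maps on $H_1$ and $H_2$ lift to isomorphisms
\begin{equation}\label{eq:lifts}
H_1(Z_1)\cong H_1(Z_1'),\quad H_1(Z_2)\cong H_1(Z_2'),\quad H_2(Z_1\cup Z_2)\cong H_2(Z_1'\cup Z_2').
\end{equation}
\end{theorem}

We follow the plan of \cite{Morita,LC}. One first finds a regluing map in the Torelli group, and then corrects its Johnson invariant by maps that extend over the handlebodies. In those papers every Johnson invariant can be corrected. In general there is a cokernel. The main step, Lemma \ref{lem:exterior}, shows that this cokernel, including its torsion, is detected by the cup products of $X$, $\del Z_2$ and $\del Z_3$.

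\subsection{Intersection forms}

For each unimodular symmetric form $Q$, Lambert-Cole constructs a triple of handlebodies $\cT_Q$ that has the homology of a trisection with intersection form $Q$. He proposes to obstruct $Q$ by showing that regluing by the Johnson kernel never turns this triple into a trisection. As it stands, that would only exclude manifolds without 1- and 3-handles. Our proof removes the restriction.

\begin{corollary}\label{cor:forms}
Let $X$ have $H_1(X)=0$ and intersection form $Q$. Every trisection of $X$ is obtained from a stabilization of $\cT_Q$ by regluing by an element of the Johnson kernel. Conversely, every trisection obtained in this way describes a manifold with $H_1=0$ and intersection form $Q$.
\end{corollary}

This makes the proposal equivalent to the realization problem for manifolds with $H_1=0$. We do not solve that problem, and we exclude no new forms. For the present state of the $11/8$ conjecture see \cite{LQ}. For the question of which rings in Theorem \ref{thm:main} actually occur, see \cite{Jethva}.

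\section{Handlebodies and the Johnson homomorphism}

\subsection{Action on homology}

Let $V=H_1(\Sigma;\ZZ)$, with intersection pairing $\langle\,,\rangle$. Fix a disk in $\Sigma$. Mapping classes will be the identity on this disk, and $\cI_{g,1}$ denotes the corresponding Torelli group. A handlebody $H$ bounded by $\Sigma$ has a \emph{Lagrangian}, the kernel of $V\to H_1(H)$. We write $L_\alpha,L_\beta,L_\gamma$ for the Lagrangians of $H_\alpha,H_\beta,H_\gamma$.

\begin{proposition}\label{prop:torelli}
If two handlebodies bounded by $\Sigma$ have the same Lagrangian, then an element of $\cI_{g,1}$ carries one to the other.
\end{proposition}

\begin{proof}
Handleslides and changes of orientation realize every change of basis of the Lagrangian. So the two handlebodies have cut systems that represent the same homology classes. Such cut systems differ by an element of the Torelli group \cite[Proposition 2.1]{LC}.
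\end{proof}

Suppose for the rest of this section that $H_\alpha\cup H_\beta\cong\#_kS^1\times S^2$. By Waldhausen's theorem \cite{Waldhausen}, there is a geometric symplectic basis $a_1,b_1,\dots,a_g,b_g$ such that
\[
b_1,\dots,b_k,a_{k+1},\dots,a_g \text{ bound disks in } H_\alpha,\qquad b_1,\dots,b_g\text{ bound disks in }H_\beta .
\]
We call such a basis \emph{adapted}. Let $A$ be the span of all the $a_i$, and let $K\subset A$ be the span of $a_{k+1},\dots,a_g$. Identify $L_\beta$ with $A^*$ by $\xi\mapsto\langle\,\cdot\,,\xi\rangle$. Then
\begin{equation}\label{eq:coords}
V=A\oplus A^*,\qquad L_\beta=A^*,\qquad L_\alpha=K\oplus K^\perp,
\end{equation}
where $K^\perp\subset A^*$ is the annihilator of $K$. Let $\cG$ be the group of mapping classes that extend over both $H_\alpha$ and $H_\beta$.

Call a pair $(u,v)$ of basis curves with different indices \emph{allowed} if $u$ bounds a disk in both handlebodies, or if one of $u,v$ bounds a disk in $H_\alpha$ and the other bounds a disk in $H_\beta$.

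\begin{lemma}\label{lem:eyeglass}
For each allowed pair $(u,v)$, some element of $\cG$ acts on $V$ by
\[
E_{u,v}(x)=x+\langle x,u\rangle v+\langle x,v\rangle u .
\]
\end{lemma}

\begin{proof}
Let $w$ be a band sum of $u$ and $v$, disjoint from both and homologous to $u+v$. The product of commuting Dehn twists $T_wT_u^{-1}T_v^{-1}$ acts by $E_{u,v}^{\pm1}$. (It is the eyeglass twist of \cite{FS}.) If $u$ bounds a disk in a handlebody, then $w$ and $v$ cobound an annulus there, so both $T_u$ and $T_wT_v^{-1}$ extend. The same holds with $u$ and $v$ exchanged.
\end{proof}

\begin{lemma}\label{lem:goeritz}
Every symplectic automorphism of $V$ that preserves $L_\alpha$ and $L_\beta$ is induced by an element of $\cG$.
\end{lemma}

\begin{proof}
Such an automorphism induces an automorphism of $A=V/L_\beta$ that preserves $K$. The group of all those is generated by sign changes and by the maps $a_i\mapsto a_i+a_j$, where $i\ne j$ and either $i\le k$ or $j>k$. Each of the latter is induced by $E_{b_i,a_j}$, and the pair $(b_i,a_j)$ is allowed. A sign change is induced by $(T_{a_i}T_{b_i})^3$, which lies in $\cG$ because it preserves each unoriented basis curve.

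It remains to treat the automorphisms that act trivially on $A$. They have the form $(x,\xi)\mapsto(x,\xi+S(\,\cdot\,,x))$, where $S$ is a symmetric form on $A$ that vanishes on $K\times K$. They are generated by the twists $T_{b_i}\in\cG$ and the maps $E_{b_i,b_j}$, with $i\le k$ and $j\neq i$.
\end{proof}

\subsection{Johnson homomorphism}

Let $\pi$ be the fundamental group of the complement of the fixed disk. We use the following properties of the Johnson homomorphism $\tau\colon\cI_{g,1}\to\Lambda^3V$ \cite{Johnson1,Johnson2}.
\begin{enumerate}
\item For $c\in\pi$, the class of $\phi(c)c^{-1}$ in $[\pi,\pi]/[\pi,[\pi,\pi]]=\Lambda^2V$ is the contraction of $\tau(\phi)$ with the functional $\langle c,\,\cdot\,\rangle$, up to a universal sign.
\item $\tau(h\phi h^{-1})=h_*\tau(\phi)$ for every mapping class $h$.
\item The kernel of $\tau$ is generated by separating twists. In particular, it maps onto $\cK_g$.
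\item The bounding pair map of a chain of three curves $(c_1,c_2,c_3)$ has image $\pm c_1\wedge c_2\wedge c_3$.
\end{enumerate}
The map in (4) extends over every handlebody in which one of the $c_i$ bounds a disk \cite[Lemma 2.5]{LC}.

\begin{proposition}\label{prop:image}
The group $\tau(\cG\cap\cI_{g,1})$ contains
\[
L_\alpha\wedge L_\beta\wedge V+(L_\alpha\cap L_\beta)\wedge\Lambda^2V .
\]
\end{proposition}

\begin{proof}
Let $w$ be a basis curve whose index is not $i$. The curves $a_i$ and $b_i$, together with a band sum of $a_i$ and $w$, form a chain. In each of the two handlebodies one of $a_i,b_i$ bounds a disk. Hence $a_i\wedge b_i\wedge w$ lies in the image.

The remaining generators of the displayed group have the form $u\wedge v\wedge w$, where $u,v,w$ are basis curves with three different indices and $(u,v)$ is allowed. Let $v^*$ be the basis curve dual to $v$. The image contains $v^*\wedge v\wedge w$, and it is invariant under $E_{u,v}$. So it contains
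\[
E_{u,v}(v^*\wedge v\wedge w)-v^*\wedge v\wedge w=\pm u\wedge v\wedge w. \qedhere
\]
\end{proof}

Taking both handlebodies equal to $H_\gamma$, we see that every element of $L_\gamma\wedge\Lambda^2V$ is the image of a Torelli class that extends over $H_\gamma$. This special case is due to Morita \cite{Morita}.

\section{Trisections and cohomology rings}

\subsection{Pseudotrisections}

Given three handlebodies bounded by $\Sigma$, put $Y_1=H_\alpha\cup H_\beta$, $Y_2=H_\beta\cup H_\gamma$ and $Y_3=H_\gamma\cup H_\alpha$. Adapting the terminology of \cite{LC}, we call the triple a \emph{pseudotrisection} if $Y_1\cong\#_{k_1}S^1\times S^2$ and if $Y_\lambda$ has the integral cohomology ring of $\#_{k_\lambda}S^1\times S^2$ for $\lambda=2,3$. We still write $Z_1$ for the 1-handlebody bounded by $Y_1$.

Choose a basis adapted to $(H_\alpha,H_\beta)$, and set
\[
C_1=V/(L_\alpha+L_\beta)=A/K,\qquad C_2=L_\gamma/(L_\beta\cap L_\gamma)\subset V/L_\beta=A .
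\]
Let $p\colon A\to C_1$ be the projection and let $\del\colon C_2\to C_1$ be its restriction. The subgroup $C_2$ is a direct summand of $A$, because $A/C_2=H_1(Y_2)$ is free. An element $z$ of $C_2$, or of $L_\gamma$, is a \emph{cycle mod $n$} if its image in $C_1$ lies in $nC_1$.

For $z\in V$, let $z_A$ be its component in $A$. The formula
\[
\ell(z,z')=\langle z_A,z'\rangle
\]
defines a symmetric form on the Lagrangian $L_\gamma$, and this form descends to $C_2$. Since $L_\beta\cap L_\gamma$ is the annihilator of $C_2$ in $A^*$, we have
\begin{equation}\label{eq:gamma}
L_\gamma=\{(z,\xi)\in A\oplus A^* : z\in C_2,\ \xi|_{C_2}=\ell(\,\cdot\,,z)\}.
\end{equation}
Regluing by an element of the Torelli group changes none of these data.

\subsection{Intersection numbers and Pontryagin squares}

Suppose now that the triple comes from a trisection of $X$. Then $Z_1\cup Z_2$ is obtained from $Z_1$ by attaching 2-handles along $g-k_2$ meridians of $H_\gamma$, framed by $\Sigma$, which form a basis of $C_2$. The sector $Z_3$ supplies the 3- and 4-handles \cite{GK}. In degrees $3,2,1$ the chain complex of this decomposition is
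\begin{equation}\label{eq:complex}
H_2(Y_3)=L_\alpha\cap L_\gamma\longrightarrow C_2\overset{\del}{\longrightarrow}C_1 ,
\end{equation}
and the other differentials vanish; compare \cite{FKSZ}. The groups in \eqref{eq:lifts} are
\[
H_1(Z_1)=C_1,\qquad H_1(Z_2)=A/C_2,\qquad H_2(Z_1\cup Z_2)=\ker\del .
\]
A cycle $z$ mod $n$ represents a class $[z]\in H_2(X;\ZZ/n)$. The next formulas hold up to a universal sign, which we absorb into the convention for orienting $X$.

\begin{proposition}\label{prop:form}
If $z$ and $z'$ are cycles mod $n$, then $[z]\cdot[z']=\ell(z,z')$ mod $n$. If $n>0$ is even, then $\cP([z])=\ell(z,z)$ mod $2n$.
\end{proposition}

\begin{proof}
Replace $H_\alpha$ by the handlebody with meridians $a_1,\dots,a_g$. This embeds $\Sigma$ in $S^3$, and $Y_1$ is the $0$-surgery on an unlink parallel to $b_1,\dots,b_{k_1}$. Putting dots on this unlink gives a Kirby diagram of $X$. The linking matrix of its 2-handles is the restriction of the Seifert form of $\Sigma\subset S^3$, which is $\ell$.

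Let $W\subset X$ be the cobordism from $Y_1$ to $Y_3$ formed by the 2-handles. It also lies in the simply connected manifold $W^+$ obtained by changing each dot to a zero. Since $z$ is a cycle mod $n$, it lifts from $H_2(W,Y_1;\ZZ/n)$ to a class $\zeta\in H_2(W;\ZZ/n)$. The image of $\zeta$ in $X$ is $[z]$. Its image in $W^+$ is the reduction of an integral class $z+s$, where $s\in C_1^*$ is a combination of the new 2-handles.

The Poincar\'e dual of $\zeta$ has compact support in the interior of $W$. By naturality, we may therefore compute products and Pontryagin squares in $W^+$ instead of $X$. In $W^+$ we have
\[
(z+s)\cdot(z'+s')=\ell(z,z')+s(\del z')+s'(\del z),
\]
and the last two terms are divisible by $n$. The Pontryagin square of the reduction of an integral class is its square mod $2n$. Here that square is $\ell(z,z)+2s(\del z)$.
\end{proof}

\subsection{Cup products}

The link between $\tau$ and cup products goes back to Sullivan \cite{Sullivan} and Johnson. We need the following version of it.

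Let $N$ be one of $Z_1$, $H_\alpha$ or $H_\beta$, and let $\phi\in\cI_{g,1}$. The spaces $N\cup H_\gamma$ and $N\cup\phi H_\gamma$ are obtained from $N$ by attaching $g$ 2-cells and one 3-cell. For both spaces, the first cohomology with coefficients in $\ZZ/n$ consists of the functionals on $H_1(N)$ that kill $L_\gamma$. We regard these as functionals on $V$. For both spaces, the second homology is the kernel of $L_\gamma\otimes\ZZ/n\to H_1(N;\ZZ/n)$.

\begin{proposition}\label{prop:cup}
Let $x,y$ be first cohomology classes and let $z$ be a second homology class, with coefficients in $\ZZ/n$. The values of $\langle x\cup y,z\rangle$ in $N\cup\phi H_\gamma$ and in $N\cup H_\gamma$ differ by
\[
\pm\,\tau(\phi)\big(\langle z,\,\cdot\,\rangle,x,y\big)\in\ZZ/n .
\]
\end{proposition}

\begin{proof}
The Heisenberg group over $\ZZ/n$ is the central extension of $(\ZZ/n)^2$ by $\ZZ/n$ classified by the product of the two coordinate classes. Since $\pi_1(N)$ is free, the pair $(x,y)$ lifts to a homomorphism $\rho$ from $\pi_1(N)$ to this group.

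Let $\gamma_1,\dots,\gamma_g$ be a cut system for $H_\gamma$. Each $\rho(\gamma_j)$ is central. The obstruction cochain $\gamma_j\mapsto\rho(\gamma_j)$ represents $\pm x\cup y$ in $N\cup H_\gamma$. In $N\cup\phi H_\gamma$ the corresponding cochain is $\gamma_j\mapsto\rho(\phi(\gamma_j))$. The difference of the two is $\rho(\phi(\gamma_j)\gamma_j^{-1})$. On $[\pi,\pi]$ the map $\rho$ factors through $\Lambda^2V$, where it equals $x\wedge y$. The formula now follows from property (1) of $\tau$.
\end{proof}

For a trisection of $X$, take $N=Z_1$ and use the inclusion $Z_1\cup H_\gamma\subset X$. The proposition then computes the change in the triple products (iii).

\section{Regluing by the Torelli group}

In this section primes refer to a second pseudotrisection $\cT'$, with its own adapted basis.

\begin{proposition}\label{prop:linear}
Let $\cT$ and $\cT'$ be pseudotrisections. Suppose we are given isomorphisms
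\[
F_0\colon A/C_2\to A'/C_2',\qquad F_1\colon C_1\to C_1',\qquad F_2\colon C_2\to C_2'
\]
such that $\del'F_2=F_1\del$, and such that $F_0$ and $F_1$ induce the same map on $A/(C_2+K)$. Put $\Delta=F_2^*\ell'-\ell$. Suppose that for all $n\ge0$ and all cycles $z,z'$ mod $n$,
\begin{equation}\label{eq:congruences}
\Delta(z,z')\equiv0 \bmod n,\qquad\text{and}\qquad \Delta(z,z)\equiv0\bmod 2n\ \text{ if $n$ is even}.
\end{equation}
Then there is a diffeomorphism $\Sigma\to\Sigma'$ that induces $F_1$ and $F_2$ and carries $(H_\alpha,H_\beta,\phi H_\gamma)$ to $\cT'$, for some $\phi\in\cI_{g,1}$.
\end{proposition}

\begin{proof}
We first extend $F_2$ over $A$. Choose complements $D$ and $D'$ to $C_2$ and $C_2'$, and regard $F_0$ as a map $D\to D'$. By hypothesis, the map $F_1p-p'F_0\colon D\to C_1'$ takes values in $\del'C_2'$. Since $D$ is free, this map equals $\del'\eta$ for some $\eta\colon D\to C_2'$. Let $\Phi\colon A\to A'$ equal $F_2$ on $C_2$ and $F_0+\eta$ on $D$. Then $\Phi$ is an isomorphism and $p'\Phi=F_1p$. In particular $\Phi(K)=K'$.

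Next we extend $\Delta$ to a symmetric form $S$ on $A$ that vanishes on $K\times K$. Choose bases $\{z_i\}$ of $C_2$ and $\{x_i\}$ of $C_1$ such that $\del z_i=d_ix_i$ with $d_i>0$ for $i\le r$, and $\del z_i=0$ for $i>r$. Set $d_i=0$ for $i>r$. By \eqref{eq:congruences}, the number $\Delta(z_i,z_j)$ is a multiple of $\gcd(d_i,d_j)$. Likewise $\Delta(z_i,z_i)$ is a multiple of $\gcd(2d_i,d_i^2)$, since this equals $d_i$ for odd $d_i$ and $2d_i$ for even $d_i$. So there are integers $\psi_{ij}$ and $\theta_i$ with
\[
\Delta(z_i,z_j)=d_j\psi_{ij}+d_i\psi_{ji}\quad(i\ne j),\qquad \Delta(z_i,z_i)=2d_i\psi_{ii}+d_i^2\theta_i .
\]
Because $C_2$ is a summand of $A$, there is a bilinear form $\psi$ on $A\times C_1$ with $\psi(z_i,x_j)=\psi_{ij}$ for $j\le r$. Let $\theta$ be a diagonal form on $C_1$ with $\theta(x_i,x_i)=\theta_i$ for $i\le r$. The required extension is
\[
S(u,v)=\psi(u,pv)+\psi(v,pu)+\theta(pu,pv).
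\]

Now consider the symplectic isomorphism
\[
V\to V',\qquad (x,\xi)\longmapsto\big(\Phi x,\ (\Phi^*)^{-1}(\xi+S(\,\cdot\,,x))\big).
\]
By \eqref{eq:coords} and \eqref{eq:gamma}, it carries $L_\alpha,L_\beta,L_\gamma$ to $L'_\alpha,L'_\beta,L'_\gamma$. It induces $F_1$ and $F_2$. The existence of $\Phi$ and $F_1$ shows that $g=g'$ and $k_1=k_1'$, so some diffeomorphism $\Sigma\to\Sigma'$ matches the adapted bases. By Lemma \ref{lem:goeritz}, we can compose it with an element of $\cG$ so that it induces the isomorphism above. The preimage of $H'_\gamma$ then has Lagrangian $L_\gamma$, and Proposition \ref{prop:torelli} provides $\phi$.
\end{proof}

\begin{proposition}\label{prop:isometry}
Let $\cT$ and $\cT'$ be trisections of $X$ and $Y$, and let $f$ be an isometry that admits the lifts \eqref{eq:lifts}. Then $\cT'$ can be identified with $(H_\alpha,H_\beta,\phi H_\gamma)$, for some $\phi\in\cI_{g,1}$, in such a way that the identity of the complex \eqref{eq:complex} induces the same maps as $f$ on $H_1$ and on every $H_2(\,\cdot\,;\ZZ/n)$.
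\end{proposition}

\begin{proof}
Represent $f$ by a map of the handle complexes, with components $f_1$ and $f_2$. Let $F_1$, $F_0$ and $F_Z\colon\ker\del\to\ker\del'$ be the three lifts. Since $F_1$ and $f_1$ induce the same map on $H_1$, we can write $F_1-f_1=\del'h$ for some $h\colon C_1\to C_2'$.

Choose a complement to $\ker\del$ in $C_2$. Let $F_2$ equal $F_Z$ on $\ker\del$ and $f_2+h\del$ on the complement. Then $\del'F_2=F_1\del$. The map $F_1$ carries $\del C_2$ isomorphically onto $\del'C_2'$, so $F_2$ is an isomorphism.

Since $F_Z$ and $f_2$ induce the same map on $H_2$, every value of $F_2-f_2-h\del$ is a boundary. If $z$ is a cycle mod $n$, then $h\del z$ is divisible by $n$. Hence $[F_2z]=[f_2z]$ in $H_2(Y;\ZZ/n)$. As $f$ is an isometry, Proposition \ref{prop:form} gives the congruences \eqref{eq:congruences}. Now apply Proposition \ref{prop:linear}.
\end{proof}

The lifts usually exist automatically, because of a standard fact about abelian groups.

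\begin{lemma}\label{lem:nielsen}
Let $P$ be an abelian group whose minimal number of generators is $m$. If $P$ is free, or if $N>m$, then any two surjections $\ZZ^N\to P$ differ by an automorphism of $\ZZ^N$.
\end{lemma}

\begin{proof}
If $P$ is free, both surjections split and the claim is clear. For $N>m$ we argue by induction on $m$, the case $m=0$ being trivial. Write $P=P'\oplus C$, where $P'$ has $m-1$ generators and $C$ is either infinite cyclic or cyclic of order equal to the exponent of $P$.

Let $p_1,\dots,p_N$ generate $P$. Since $N\ge2$, elementary operations bring their $C$-coordinates to $(1,0,\dots,0)$. By the choice of $C$, any multiple of $p_1$ that lies in $P'$ is zero. So $p_2,\dots,p_N$ generate $P'$, and by induction they can be brought to a standard form. We then use them to remove the $P'$-coordinate of $p_1$.
\end{proof}

\section{Regluing by the Johnson kernel}

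\subsection{An exterior algebra lemma}

Let $G$ be a finitely generated free abelian group. Let $G_\alpha$ and $G_\beta$ be direct summands of $G$, and let $G_0$ be any subgroup of $G_\alpha\cap G_\beta$. Put
\[
P=G/(G_\alpha+G_\beta),\qquad J=G_\alpha\wedge G_\beta\wedge G+G_0\wedge\Lambda^2G\subset\Lambda^3G .
\]
Define $\delta\colon\Lambda^3G\to(G/G_0)\otimes\Lambda^2P$ by
\[
\delta(u\wedge v\wedge w)=u\otimes(v\wedge w)+v\otimes(w\wedge u)+w\otimes(u\wedge v).
\]

\begin{lemma}\label{lem:exterior}
An element $t\in\Lambda^3G$ lies in $J$ if and only if $\delta(t)=0$ and $t$ maps to zero in both $\Lambda^3(G/G_\alpha)$ and $\Lambda^3(G/G_\beta)$.
\end{lemma}

\begin{proof}
The generators of $J$ satisfy the three conditions. In proving the converse, we may therefore change $t$ by elements of $J$. We write $\equiv$ for congruence mod $J$.

\emph{Step 1: reduction to the case $G_\alpha\cap G_\beta=0$.} The subgroup $E=G_\alpha\cap G_\beta$ is a summand, say $G=E\oplus G'$. Write $t=t_E+t'$, with $t_E\in E\wedge\Lambda^2G$ and $t'\in\Lambda^3G'$. The group $E$ dies in $P$, so
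\[
\delta(e\wedge\omega)=e\otimes\omega\qquad\text{for } e\in E,\ \omega\in\Lambda^2G .
\]
Since $G/G_0=(E/G_0)\oplus G'$, the elements $\delta(t_E)$ and $\delta(t')$ lie in complementary summands. Hence both vanish.

The group $J$ contains $E\wedge(G_\alpha+G_\beta)\wedge G$ and $G_0\wedge\Lambda^2G$. So multiplication induces a map $(E/G_0)\otimes\Lambda^2P\to\Lambda^3G/J$. This map takes $\delta(t_E)$ to the class of $t_E$, and therefore $t_E\in J$. We may now replace $G,G_\alpha,G_\beta,t$ by $G',G_\alpha\cap G',G_\beta\cap G',t'$. Thus we assume from now on that $G_0=E=0$.

\emph{Step 2: a basis.} The group $G_\beta$ injects into the free group $G/G_\alpha$. By the Smith normal form, there are a basis $y_1,\dots,y_r$ of $G_\beta$ and elements $x_1,\dots,x_m\in G$, projecting to a basis of $G/G_\alpha$, such that
\[
y_i-d_ix_i\in G_\alpha,\qquad d_i>0,\qquad d_1\mid d_2\mid\dots\mid d_r .
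\]
Set $d_i=0$ for $i>r$. Then $\Lambda^2P$ is the direct sum, over $j<k$, of the cyclic groups $\ZZ/d_j$ generated by $x_j\wedge x_k$. The following rule holds mod $J$:
\begin{equation}\label{eq:rule}
y\wedge y_j\wedge w\equiv d_j\,y\wedge x_j\wedge w\qquad\text{for } y\in G_\beta,\ w\in G .
\end{equation}

\emph{Step 3: two of the conditions.} Since $t$ vanishes in $\Lambda^3(G/G_\beta)$, it lies in $G_\beta\wedge\Lambda^2G$. So there are integers $c_{ijk}$ with
\[
t\equiv\sum_{i\le r}\ \sum_{j<k}c_{ijk}\,y_i\wedge x_j\wedge x_k,\qquad
\delta(t)=\sum_{i\le r}\ \sum_{j<k}c_{ijk}\,y_i\otimes(x_j\wedge x_k).
\]
The $y_i$ are part of a basis of $G$. Hence $\delta(t)=0$ implies that $c_{ijk}$ is a multiple of $d_j$, and in particular that it vanishes for $j>r$. By \eqref{eq:rule}, the element $t$ is congruent to a linear combination of terms $y_i\wedge y_j\wedge x_k$.

\emph{Step 4: the third condition.} By \eqref{eq:rule}, such a term lies in $J$ if it has a repeated index. For $i<j<k\le r$, the same rule gives
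\[
y_i\wedge x_j\wedge y_k\equiv\frac{d_k}{d_j}\,y_i\wedge y_j\wedge x_k,\qquad
x_i\wedge y_j\wedge y_k\equiv\frac{d_k}{d_i}\,y_i\wedge y_j\wedge x_k .
\]
Consequently there are integers $e_{ijk}$ with
\[
t\equiv\sum_{i<j<k,\ j\le r}e_{ijk}\,y_i\wedge y_j\wedge x_k .
\]
The image of the right side in $\Lambda^3(G/G_\alpha)$ is $\sum e_{ijk}d_id_j\,x_i\wedge x_j\wedge x_k$. This is zero by hypothesis, and $d_id_j\neq0$. So every $e_{ijk}$ vanishes and $t\in J$.
\end{proof}

\subsection{Correcting the regluing map}

\begin{proposition}\label{prop:correct}
Let $\phi\in\cI_{g,1}$, and suppose that $(H_\alpha,H_\beta,H_\gamma)$ and $(H_\alpha,H_\beta,\phi H_\gamma)$ are both pseudotrisections. Suppose that for every $n$, the triple products $\langle x\cup y,z\rangle$ with coefficients in $\ZZ/n$ agree in $Z_1\cup H_\gamma$ and $Z_1\cup\phi H_\gamma$. Then the second triple is diffeomorphic to $(H_\alpha,H_\beta,\kappa H_\gamma)$ for some $\kappa\in\ker\tau$.
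\end{proposition}

\begin{proof}
Let $G=V/L_\gamma$, and let $G_\alpha,G_\beta,G_0$ be the images in $G$ of $L_\alpha$, $L_\beta$ and $L_\alpha\cap L_\beta$. The quotients $G/G_\alpha=H_1(Y_3)$ and $G/G_\beta=H_1(Y_2)$ are free, so $G_\alpha$ and $G_\beta$ are summands. Let $t\in\Lambda^3G$ be the image of $\tau(\phi)$. We check the three conditions of Lemma \ref{lem:exterior}.

Apply Proposition \ref{prop:cup} with $N=H_\alpha$ and $n=0$. Products of one-dimensional classes vanish in $Y_3$, both before and after regluing. As $z$ ranges over $L_\alpha\cap L_\gamma$, the functional $\langle z,\,\cdot\,\rangle$ ranges over the dual of $G/G_\alpha$. Hence $t$ vanishes in $\Lambda^3(G/G_\alpha)$. Taking $N=H_\beta$ shows in the same way that $t$ vanishes in $\Lambda^3(G/G_\beta)$.

Now take $N=Z_1$. The classes $x$ and $y$ are arbitrary homomorphisms $P\to\ZZ/n$. Every homomorphism $G\to\ZZ/n$ has the form $\langle z,\,\cdot\,\rangle$ with $z\in L_\gamma$. Since $L_\alpha+L_\beta$ is a summand of $V$, with orthogonal complement $L_\alpha\cap L_\beta$, this homomorphism kills $G_0$ exactly when $z$ is a cycle mod $n$. So the hypothesis and Proposition \ref{prop:cup} give
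\[
\big(\xi\otimes(x\wedge y)\big)\,\delta(t)=0
\]
for all $n$, all $\xi\colon G/G_0\to\ZZ/n$ and all $x,y\colon P\to\ZZ/n$. Decompose $G/G_0$ and $P$ into cyclic groups. This decomposes $(G/G_0)\otimes\Lambda^2P$ into cyclic groups. The projection onto each of them has the form $\xi\otimes(x\wedge y)$, for a suitable $n$. Therefore $\delta(t)=0$.

By Lemma \ref{lem:exterior},
\[
\tau(\phi)\in L_\alpha\wedge L_\beta\wedge V+(L_\alpha\cap L_\beta)\wedge\Lambda^2V+L_\gamma\wedge\Lambda^2V .
\]
By Proposition \ref{prop:image} and the remark after it, $\tau(\phi)=\tau(h)+\tau(c)$, where $h\in\cG\cap\cI_{g,1}$ and where $c\in\cI_{g,1}$ extends over $H_\gamma$. Put $\kappa=h^{-1}\phi c^{-1}$. Then $\tau(\kappa)=0$, and $h$ carries $(H_\alpha,H_\beta,\kappa H_\gamma)$ to $(H_\alpha,H_\beta,\phi H_\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Suppose that $\cT'$ is obtained from $\cT$ by regluing by $\phi\in\cI_{g,1}$. The two trisections have the same complex \eqref{eq:complex} and the same form $\ell$. By Proposition \ref{prop:form}, the identity of this complex is an isometry, and it clearly admits the lifts \eqref{eq:lifts}. If $\tau(\phi)=0$, then it is an isomorphism of cohomology rings, by Proposition \ref{prop:cup}.

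Conversely, let $f$ be an isometry that admits the lifts. Proposition \ref{prop:isometry} gives a regluing by an element of the Torelli group. If $f$ also preserves the triple products, then the last clause of that proposition shows that the hypothesis of Proposition \ref{prop:correct} holds. So the regluing map can be chosen in $\cK_g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Necessity is part of Theorem \ref{thm:exact}. Conversely, let $f$ be an isometry or an isomorphism of cohomology rings. Then $X$ and $Y$ have the same Betti numbers $b_1,b_2$ and the same Euler characteristic $2+g-k_1-k_2-k_3$. So they have trisections of the same type, with the $k_\lambda$ as large as we like. It remains to show that the lifts \eqref{eq:lifts} exist for any two trisections as in the statement.

Let $m$ be the minimal number of generators of $H_1(X)$. The three groups in \eqref{eq:lifts} are free, of ranks
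\[
k_1,\qquad k_2,\qquad (g-k_2)-(k_1-b_1)=b_2+k_3-b_1 .
\]
They surject onto $H_1(X)$, $H_1(X)$ and $H_2(X)$ respectively. The torsion subgroups of $H_1(X)$ and $H_2(X)$ are isomorphic, so the minimal number of generators of $H_2(X)$ is $b_2+m-b_1$. If $H_1(X)$ is torsion-free, or if every $k_\lambda>m$, then Lemma \ref{lem:nielsen} provides all three lifts.
\end{proof}

\section{Intersection forms and examples}

The triple $\cT_Q$ of \cite[Section 3.4]{LC} is a pseudotrisection whose genus is the rank of $Q$. It has $Y_1\cong Y_2\cong S^3$, and we orient it so that $\ell=Q$. To stabilize it is to take its connected sum with genus one trisections of $S^4$.

\begin{proof}[Proof of Corollary \ref{cor:forms}]
Let $\cT'$ be a trisection of $X$ of type $(g;k_1,k_2,k_3)$, and let $\cT$ be the stabilization of $\cT_Q$ with the same $k_\lambda$. In both triples the map $\del$ is surjective, and the restriction of $\ell$ to $\ker\del$ is the sum of $Q$ and a zero form of rank $k_3$.

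Choose any isomorphisms $F_0$ and $F_1$. Choose an isomorphism $F_2$ that covers $F_1$ and preserves $\ell$ on $\ker\del$. Every cycle mod $n$ lies in $\ker\del+nC_2$, so the congruences \eqref{eq:congruences} hold. By Proposition \ref{prop:linear}, $\cT'$ is obtained from $\cT$ by regluing by an element of the Torelli group. Since $H_1(Z_1\cup H_\gamma)=0$, there are no triple products to compare, and Proposition \ref{prop:correct} moves the regluing map into $\cK_g$.

The converse follows from \eqref{eq:complex} and Proposition \ref{prop:form}.
\end{proof}

We close with three examples. The second and third show that neither subgroup in Theorem \ref{thm:main} can be replaced by the next term of the Johnson filtration.

\begin{example}
Every trisection of an integral homology 4-sphere, whatever its fundamental group, is obtained from the standard trisection of $S^4$ of the same type by regluing by a product of separating twists. This is the literal 4-dimensional counterpart of Morita's theorem.
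\end{example}

\begin{example}
The manifolds $T^4$ and $\#_3(S^2\times S^2)\,\#_4(S^1\times S^3)$ have the same torsion-free homology and the same intersection form. Hence any trisections of them of the same type differ by an element of the Torelli group. Their cup products are different, so no trisections of them differ by an element of the Johnson kernel.
\end{example}

\begin{example}
For a word $r$ in $x$ and $y$, let $X_r$ be the boundary of a regular neighborhood in $\mathbb{R}^5$ of the presentation complex of $\langle x,y\mid r\rangle$. Take $r=1$ and $r=[x,[x,y]]$. Both manifolds have $H_1=\ZZ^2$ and hyperbolic intersection form of rank two. In both, all products of one-dimensional classes vanish, because they are pulled back from the presentation complex. So their trisections of the same type differ by elements of the Johnson kernel.

The next term of the Johnson filtration acts trivially on the class 3 nilpotent quotient of $\pi_1(\Sigma)$. Regluing by it therefore preserves the class 3 nilpotent quotient of the fundamental group of the 4-manifold. These quotients are different for the two choices of $r$, so no such regluing relates the two manifolds.
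\end{example}

\end{document}
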